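\documentclass[english]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Sorting by Cost-Constrained Adjacent Transpositions: Approximation Schemes for Arbitrary Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weighted Kendall distance is the least cost of sorting a permutation by adjacent transpositions whose costs depend on their position. For arbitrary non-negative costs, the best polynomial-time guarantee that we know of in the literature is a factor of two. We give a deterministic algorithm, polynomial for every fixed $\varepsilon>0$, whose error is at most $\varepsilon$ times the diameter of the distance, for every cost function and every permutation. It achieves the ratio $1+\varepsilon$ for the diameter itself, for all but a vanishing fraction of permutations, and for every permutation of bounded stretch. No regularity of the costs is assumed. The method is a dynamic program over a recursive dissection of both position and time. We do not obtain the ratio $1+\varepsilon$ for all permutations.
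\end{abstract}

\section{Introduction}

Any permutation can be sorted by exchanging neighboring objects, and the least number of exchanges is its number of inversions. Once the cost of an exchange depends on where it takes place, counting inversions is no longer enough. One must decide at which position each inverted pair meets, and these decisions constrain one another.

Farnoud and Milenkovic \cite{FM} studied sorting by transpositions with non-uniform costs. They gave a $4$-approximation for general costs, an exact algorithm for metric-path costs, and a $2$-approximation for extended-metric-path costs, where only the edges of a path have finite cost. The last case is the subject of this paper. It was later characterized axiomatically as the \emph{weighted Kendall distance} and solved exactly for special families of costs, such as monotone ones \cite{FMT}; see also \cite{Can}. On general graphs, the problem with unit costs is known as token swapping. It is APX-hard \cite{Mil,HW}, and NP-hard even on trees \cite{Aic}.

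The factor of two is proved by comparison with the total cost of the moves that individual objects are forced to make. This lower bound can be too small by a factor close to two, as it is for the reversal $n\cdots21$ with unit costs. We ask how closely the optimum itself can be approached when nothing is assumed about the costs.

The question arises in three settings. The first is the comparison of rankings, where some positions matter more than others \cite{FMT,Can}. The second is rank modulation for flash memories \cite{Jia}, where non-uniform charge leakage leads to non-uniform costs \cite{FM}. The third is the design of sorting networks. The diameter of the distance is the least cost of a network of adjacent comparators that sorts every input. Equivalently, it is the least weighted count of crossings, level by level, in a wiring diagram of $n$ pseudolines. The extreme counts at a single level were studied in \cite{Gae}.

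Let $w_e$ be the cost of exchanging positions $e$ and $e+1$. For every fixed $\varepsilon>0$ and every permutation, we find in polynomial time a sorting whose cost exceeds the optimum by at most
\[
\varepsilon\sum_e w_e\min\{e,\,n-e,\,\Delta\},
\]
where $\Delta$ is the smaller of the largest leftward and the largest rightward displacement of an object. This error never exceeds $\varepsilon$ times the diameter, so the normalized distance can be computed to any fixed accuracy. The same theorem gives the ratio $1+\varepsilon$ for the diameter and for almost all permutations. It also gives this ratio whenever, in one of the two directions, no object travels far compared with the number of objects that accompany it. These statements follow from Theorem~\ref{thm:main} and are collected in Corollary~\ref{cor:all}.

We fall short of a ratio of $1+\varepsilon$ on all inputs. If small groups of objects travel long distances in both directions, our guarantee is only additive. The running times are also far too large for practical use.

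Several of our tools are classical. We use comparator networks and the zero-one principle \cite{Knu}, the Bruhat order \cite{BB}, and shifting arguments \cite{Bak}. The shifted dissection with logarithmically many sample points per boundary follows Arora's scheme for geometric problems \cite{Aro}. The new ingredient is a way to round the boundary of a piece of a sorting network, so that pieces computed separately can be joined without accumulating errors.

The paper is organized as follows. Section II fixes the notation. Section III contains the dynamic program. Sections IV and V localize its error, first for bounded displacement and then in general. Section VI concludes.

\section{Notation and Definitions}

In a permutation $\pi\in\mathbb S_n$, position $i$ holds the \emph{object} $\pi(i)$, and object $s$ belongs at position $s$. For $1\le e<n$, the \emph{edge} $e$ joins positions $e$ and $e+1$. Exchanging their objects has a rational cost $w_e\ge0$, and we put $W=\sum_ew_e$. The least cost of sorting $\pi$ by such exchanges is $M(\pi)$. The distance between two rankings is the value of $M$ on their quotient, and the \emph{diameter} is $\max_\pi M(\pi)$. Running times suppress a factor polynomial in the bit length of the costs.

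For $0\le s,e\le n$, define the \emph{height} and the \emph{congestion} by
\[
h^\pi_s(e)=|\{i\le e:\pi(i)\le s\}|,\qquad c_e(\pi)=e-h^\pi_e(e).
\]
Exactly $c_e(\pi)$ objects must cross edge $e$ in each direction. We have $c_0=c_n=0$ and $|c_e-c_{e-1}|\le1$. We write $\rho\preceq\pi$ if $h^\rho_s(e)\ge h^\pi_s(e)$ for all $s$ and $e$. This is the Bruhat order, and $\rho\preceq\pi$ implies $c_e(\rho)\le c_e(\pi)$.

A \emph{comparator} at $e$ exchanges the objects at $e$ and $e+1$ if they are out of order. In that case we say that it \emph{acts}. It cannot act if $c_e=0$. Its effect on each height function is the single update
\begin{equation}\label{eq:update}
h_s(e)\leftarrow\min\{h_s(e-1)+1,\ h_s(e+1)\}.
\end{equation}
A \emph{network} $u$ is a sequence of comparators. It uses edge $e$ exactly $x_e(u)$ times, costs $\sum_ew_ex_e(u)$, and turns $\pi$ into $\pi u$.

The facts in the next lemma are standard. Part 3 is the factor-two bound of \cite{FM}, in the form of the Diaconis--Graham argument \cite{DG}.

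\begin{lem}\label{lem:basic}
Let the network $u$ sort $\pi$.
\begin{enumerate}
\item Exchanging any two objects that are out of order gives a permutation $\rho\preceq\pi$. The network $u$ sorts every $\rho\preceq\pi$, and still does so after comparators are inserted into it.
\item $M(\pi)$ is the least cost of a network that sorts $\pi$. Moreover, $x_e(u)\ge c_e(\pi)$.
\item A network that sorts $\pi$ and uses each edge $e$ at most $2c_e(\pi)$ times can be found in polynomial time.
\item If $J$ is an interval of positions, the comparators of $u$ inside $J$ sort the objects that $\pi$ places in $J$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
1) Moving the smaller object to the left lowers no height. The update \eqref{eq:update} is monotone in the heights and never lowers them. The identity has the largest possible heights, $\min\{s,e\}$.

2) The comparators that act form a sorting by exchanges. Conversely, an arbitrary exchange at $e$ leaves $h_s(e)$ at most equal to the value in \eqref{eq:update}. By induction, a sorting by exchanges also sorts when read as a network. Only exchanges at $e$ change $c_e$, and each changes it by at most one.

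3) Let $a$ be the smallest misplaced object, at position $j>a$. Since $c_{j-1}>0$, there is $i<j$ with $\pi(i)\ge j$, and $i\ge a$. Exchange positions $i$ and $j$, using each edge between them at most twice. This lowers $c_e$ by one on exactly these edges. Repeat.

4) Let $J=(a,b]$. Let $\rho$ fix all positions outside $J$ and have the same relative order as $\pi$ on $J$. Comparators outside $J$ never act on $\rho$, so it suffices to show $\rho\preceq\pi$. The height $h_s^\rho(e)$ is maximal unless $a<s,e<b$. In that case it equals $a+z$, where $z$ counts the positions in $(a,e]$ at which $\pi$ has one of its $s-a$ smallest objects in $J$. Suppose that $\pi$ places $t$ objects $\le s$ in $J$. If $t\le s-a$, then $h^\pi_s(e)\le a+z$. Otherwise, $h^\pi_s(e)\le(s-t)+z+(t-s+a)=a+z$.
\end{IEEEproof}

In particular,
\begin{equation}\label{eq:two}
\sum_ew_ec_e(\pi)\le M(\pi)\le2\sum_ew_ec_e(\pi).
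\end{equation}

\begin{example}
Let $\pi=321$, $w_1=1$ and $w_2=3$. The networks $(1,2,1)$ and $(2,1,2)$ exchange the same three pairs of objects, at costs five and seven. Here $M(\pi)=5$, while the lower bound in \eqref{eq:two} is four.
\end{example}

The algorithm is built in three stages.
\begin{enumerate}
\item We sort a block of $n$ positions with error $\eta nW$.
\item By sorting overlapping blocks, we replace $n$ in this bound by the largest leftward displacement.
\item By treating edges in increasing order of an upper bound on their congestion, we make the error at each edge proportional to that bound.
\end{enumerate}

\section{Optimizing Individual Blocks}

\begin{thm}\label{thm:block}
For $0<\eta\le1$, a network that sorts $\pi\in\mathbb S_n$ and costs at most $M(\pi)+\eta nW$ can be found in time $n^{O(\eta^{-8})}$.
\end{thm}

Throughout this section, $q=\lceil312/\eta\rceil$. We will pad $\pi$ to a size $m<6n$ and follow only the $q$ height functions with thresholds $s_k=\lfloor km/q\rfloor$, $1\le k\le q$. Their arguments $0,\dots,m$ are called \emph{levels}. Level $e$ has the cost of edge $e$.

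\subsection{Profiles and histories}

\begin{defn}
A \emph{profile} on an interval of levels is a map $P$ into $\mathbb Z^q$ whose increments $P_k(e)-P_k(e-1)$ all lie in $[0,q]$. It is \emph{loose} if they all lie in $[1,q-1]$. A \emph{history} is a sequence of profiles in which each \emph{step} changes the value at one level only. A step at an interior level $e$ costs $w_e$. Steps at the two end levels are free.
\end{defn}

A history need not come from a permutation. It nevertheless certifies the progress of a network.

\begin{lem}\label{lem:cert}
Consider a history on $[0,m]$ from $P$ to $P'$ with no steps at the ends. Let $u$ be the network given by the levels of its steps. If $P_k\le qh^\pi_{s_k}+\gamma$ at every level, then $P'_k\le qh^{\pi u}_{s_k}+\gamma$ at every level.
\end{lem}

\begin{IEEEproof}
After a step at $e$, the new value of $P_k(e)$ is at most $\min\{P_k(e-1)+q,P_k(e+1)\}$. By \eqref{eq:update}, the inequality is preserved.
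\end{IEEEproof}

\begin{lem}\label{lem:sweep}
Let $P$ and $P'$ be loose profiles on the same interval, with $|P_k(e)-P'_k(e)|\le D$ for all $k$ and $e$, where $D$ is an integer.
\begin{enumerate}
\item If $D=1$, replacing $P(e)$ by $P'(e)$ one level at a time, in any order, gives a history.
\item If $P$ and $P'$ agree at both ends, they are joined by a history with no steps at the ends and at most $D$ steps at each interior level.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
In part 1, every increment that occurs is within one of an increment of $P$ or $P'$. For part 2, consider $\max\{P-i,\min\{P',P+i\}\}$ for $i=0,\dots,D$, taken coordinatewise. These profiles are loose, lead from $P$ to $P'$, and agree at the ends. Consecutive ones differ by at most one, so part 1 applies.
\end{IEEEproof}

\subsection{The dissection}

Put
\[
p=q^4\lceil\log_22n\rceil,\qquad\ell_j=(p+2j)2^j.
\]
If $p\ge2n$, then $n=O(q^4\log q)$, and we find $M(\pi)$ by a shortest-path search in $\mathbb S_n$. Otherwise, let $d\ge1$ be the least integer with $\ell_d\ge2n$, and put $m=\ell_d$. Then $d\le p/q^4$ and $m\le3\ell_{d-1}<6n$.

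The root interval $[0,m]$ has \emph{rank} $d$. An interval $I=[a,a+\ell_j]$ of rank $j\ge1$ has five \emph{marked} levels,
\[
a,\quad a+2^j,\quad a+\ell_j/2,\quad a+\ell_j-2^j,\quad a+\ell_j.
\]
They divide it into four parts. The two outer parts have length $2^j$ and are its \emph{collars}. The two inner parts have length $\ell_{j-1}$ and are its \emph{children}, of rank $j-1$. The \emph{seams} of $I$ are the levels interior to $I$ but to neither child.

Each of the levels $1,\dots,m-1$ is either a seam of exactly one interval or interior to an interval of rank zero. Hence the number of seams is less than
\[
m-2^d(p-1)=2^d(2d+1)\le3m/q^4<18n/q^4.
\]
Pad $\pi$ with $r$ fixed objects on the left and $m-n-r$ on the right, and give the new edges cost zero. Comparators at the new edges never act, so $M(\pi)$ and $W$ do not change. As $r$ ranges over $0,\dots,n-1$, each original edge falls on a seam at most $18n/q^4$ times. We may therefore choose $r$ so that
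\begin{equation}\label{eq:seam}
\sum_{e\text{ a seam}}w_e\le18W/q^4.
\end{equation}

\subsection{The dynamic program}

Let $I$ be an interval of rank $j$ with left end $a$. Its \emph{grid} consists of its levels of the form $a+i2^j$, and includes both ends. An \emph{outline} on $I$ is a loose profile with values in $[0,qm]^q$ that is divisible by $2^j$ on the grid and linear between grid levels.

A \emph{tick} is a step that raises one coordinate at one level by one. A \emph{move of rank $j$} consists of $2^j$ ticks at the same level and coordinate.

\begin{defn}
A \emph{record} on $I$ is a triple $(P,\mu,P')$. Here $P$ and $P'$ are outlines, and $\mu$ is a sequence of at most $p$ moves of rank $j$ at the ends of $I$, which takes the end values of $P$ to those of $P'$. A history \emph{realizes} the record if it leads from $P$ to $P'$ and its steps at the ends of $I$ are exactly the ticks of $\mu$, in order.
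\end{defn}

The program stores at most one realization of each record, in order of increasing rank.

At rank zero it stores a cheapest realization, if there is one. This is a shortest-path problem whose states consist of a position in $\mu$ and a profile. The position in $\mu$ determines the end values, so there are at most $(p+1)(q+1)^{qp}$ states.

At rank $j\ge1$, a \emph{plan} for the record $(P,\mu,P')$ consists of the following data.
\begin{itemize}
\item A sequence $\nu$ of at most $16q^2p$ moves at the marked levels. The moves at the two ends of $I$ have rank $j$ and form $\mu$. The others have rank $j-1$.
\item For each child, a nonempty chain of at most $11q^2$ records with stored realizations. Each record starts with the outline at which the previous one ends. The moves along the chain are exactly the moves of $\nu$ at the ends of that child, in order. The first outlines of the two chains agree at the middle level.
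\end{itemize}
These data determine the values at the marked levels as the ticks of $\nu$ are performed. We require that the values $U$ and $V$ at the left and right end of each collar satisfy, at all times,
\begin{equation}\label{eq:collar}
2^j\le V_k-U_k\le(q-1)2^j,\qquad1\le k\le q.
\end{equation}
The \emph{filling} of the collar is the profile whose value $i$ levels from its left end is $\lfloor U+i(V-U)/2^j\rfloor$. By \eqref{eq:collar}, it is loose. A tick at either end changes each of its values by at most one.

A plan yields a realization of $(P,\mu,P')$ in three steps.
\begin{enumerate}
\item Combine the first outlines of the children with the fillings of the collars. The result is a loose profile with the same end values as $P$. Pass from $P$ to this profile by Lemma~\ref{lem:sweep}(2), with the least possible $D$.
\item Perform the ticks of $\nu$ in order. Before a tick at level $e$, advance the stored histories of each child that has $e$ as an end up to that tick. After the tick, if $e$ is an end of a collar, update its filling by Lemma~\ref{lem:sweep}(1).
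\item Complete the histories of the children. Then pass to $P'$ as in step 1.
\end{enumerate}
Every increment belongs to one child or one collar, and stays in $[0,q]$ there. Thus the result is a history. Its cost is the sum of the costs of the stored histories and a term that depends only on the plan. The program tries all plans and stores the cheapest result.

An outline is determined by one value and at most $2p$ slope vectors. An interval therefore has $(qm+1)^{O(q)}q^{O(qp)}$ records. Since $p=O(q^4\log n)$, it has $n^{O(q^7\log q)}$ plans. The recursion has depth $d=O(\log n)$ and branching $O(q^2)$, so the stored histories have polynomial length. The running time is $n^{O(\eta^{-8})}$.

\subsection{The cost of the stored history}

For a permutation $\rho\in\mathbb S_m$, define
\[
G^\rho_k(e)=(q-4)h^\rho_{s_k}(e)+2e.
\]
This profile has values in $[0,qm]$ and increments in $[2,q-2]$. It differs from $qh^\rho_{s_k}$ by at most $2m$. The margin in its increments will absorb the rounding errors at every rank.

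Let $G$ be any profile with values in $[0,qm]$ and increments in $[2,q-2]$. Its \emph{rounding} on an interval of rank $j$ is obtained by rounding down to multiples of $2^j$ on the grid and interpolating linearly. The slopes are integers in $[2,q-2]$, so the rounding is an outline. It differs from $G$ by at most $q2^j$.

Let $P^{\mathrm{in}}$ and $P^{\mathrm{out}}$ be the roundings on the root of $G^\pi$ and $G^\imath$, where $\imath$ is the identity. Both are computable from the input, and they have the same end values.

\begin{lem}\label{lem:cost}
The program stores a realization of $(P^{\mathrm{in}},\emptyset,P^{\mathrm{out}})$ of cost at most $M(\pi)+38mW/q$.
\end{lem}

\begin{IEEEproof}
Run an optimal network on $\pi$ and follow $G^\rho$ as the current permutation $\rho$ changes. This gives a history $G$ of cost at most $M(\pi)$ in which no value decreases. Split each step at a seam into ticks. All increments remain in $[2,q-2]$. Each step now changes the rounded end values of any interval by at most one move of that interval's rank.

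We divide time into \emph{windows} for each interval. The root has one window, which contains no moves. To obtain the windows of a child, cut each window of its parent after every $p$-th move of the child within that window. Each window of an interval $I$ defines a record: the roundings on $I$ at its start and finish, and the moves in between.

\emph{Rank zero.} Here rounding changes nothing, and the restriction of $G$ realizes the record of each window. These realizations cost at most $M(\pi)$ in total.

\emph{Higher ranks.} Fix a window of an interval $I$ of rank $j\ge1$, and assume that the records of the children's windows have stored realizations. We claim that these records, together with the moves at the marked levels in their order of occurrence, form a plan.

During the window, each coordinate of $G$ rises by less than $(p+1)2^j$ at the left end of $I$. At any other level of $I$, it therefore rises by at most
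\[
(p+1)2^j+q\ell_j\le(p+1+2qp)2^j.
\]
This gives at most $5qp$ moves of rank $j-1$ for each coordinate and each inner marked level. Hence there are at most $16q^2p$ moves in all, and at most $10q^2+1$ windows for each child.

Across a collar, each coordinate of $G$ increases by an amount in $[2\cdot2^j,(q-2)2^j]$. Both end values are rounded down by less than $2^j$. So \eqref{eq:collar} holds before and after every move, and therefore also during it. This proves the claim.

By induction, every window has a stored realization. The one for the root costs at most $M(\pi)$ plus the costs added by all the plans just described. There are two kinds of added cost.

\emph{Ticks.} Over all windows of $I$, each marked level has at most $q^2m$ ticks, because its $q$ coordinates increase within $[0,qm]$. In step 2, each tick causes at most one step at each seam of $I$. By \eqref{eq:seam}, the total over all intervals is at most
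\[
5q^2m\cdot18W/q^4\le18mW/q.
\]

\emph{Changes of outline.} In steps 1 and 3, both profiles are within $q2^j$ of the current value of $G$. For a filling this holds because it lies between its two end values. Thus a window adds at most $4q2^j$ steps at each interior level of $I$.

An interval of rank $i$ has at most $2q^2m/2^i$ moves altogether. Since $m\ge p2^j$, the number of windows of $I$ is at most
\[
1+\sum_{i=j}^{d-1}\frac{2q^2m}{p2^i}\le\frac{5q^2m}{p2^j}.
\]
Intervals of equal rank have disjoint interiors, so each rank adds at most $20q^3mW/p$. Since $d\le p/q^4$, all ranks together add at most $20mW/q$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:block}]
Let $u$ be the network of the history in Lemma~\ref{lem:cost}. Since $q2^d\le m$,
\[
P_k^{\mathrm{in}}\le qh^\pi_{s_k}+3m,\qquad P_k^{\mathrm{out}}(s_k)\ge qs_k-3m.
\]
Lemma~\ref{lem:cert} gives $c_{s_k}(\pi u)\le6m/q$. Every level is within $m/q$ of $0$ or of some $s_k$, so $c_e(\pi u)\le7m/q$ for all $e$. By Lemma~\ref{lem:basic}(3), the sorting can be completed at cost at most $14mW/q$. The total is at most $M(\pi)+52mW/q\le M(\pi)+\eta nW$.
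\end{IEEEproof}

\section{Optimizing Permutations with Bounded Displacement}

We first show that a near-optimal network need not use any edge very often. This will let us disregard how an optimal network behaves on selected edges.

\begin{lem}\label{lem:cap}
If $u$ sorts $\pi\in\mathbb S_m$ and $0<\theta\le1$, then
\[
M(\pi)\le(1+2\theta)\sum_ew_e\min\{x_e(u),2m/\theta\}.
\]
\end{lem}

\begin{IEEEproof}
Write $c_e=c_e(\pi)$. Repeatedly select the leftmost uncovered edge $s$ with $c_s>0$, and let it cover the edges $s,\dots,s+\lfloor\theta c_s/2\rfloor$. These intervals are disjoint, and they lie in $[1,m-1]$ because $c_s\le m-s$. The selected set $S$ thus satisfies $\sum_{s\in S}c_s\le2m/\theta$.

Run $u$ on $\pi$, and let $u'$ consist of the comparators that change $h_s$ for some $s\in S$. These height functions evolve under $u'$ as they do under $u$. The total rise of $h_s(e)$ is $\min\{s,e\}-h_s^\pi(e)\le c_s$. Hence $x_e(u')\le\min\{x_e(u),2m/\theta\}$.

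For $s\in S$ we have $c_s(\pi u')=0$. If $s$ covers $e$, then $c_e\ge c_s/2$, and so
\[
c_e(\pi u')\le e-s\le\theta c_s/2\le\theta c_e.
\]
Uncovered edges have zero congestion. By Lemma~\ref{lem:basic}(2) and (3), the sorting can be completed with at most $2\theta c_e\le2\theta\min\{x_e(u),m\}$ further uses of each edge $e$.
\end{IEEEproof}

\begin{thm}\label{thm:band}
Let $\Delta\ge1$ and $k\ge2$ be integers, let $\theta=1/k$, and let $0<\eta\le1$. Suppose that $\pi(i)\ge i-\Delta$ for all $i$. In time $n^{O((k/\eta)^8)}$, one can find a network that sorts $\pi$ and costs at most
\[
(1+4\theta)\sum_ew_e\min\{x_e(u),4\Delta/\theta^2\}+\eta\Delta W
\]
for every network $u$ that sorts $\pi$.
\end{thm}

\begin{IEEEproof}
Fix $r\in\{0,\dots,k-1\}$. For the integers $t\equiv r\Delta\pmod{k\Delta}$, consider the nonempty blocks
\[
J_t=(t,\,t+(k+1)\Delta]\cap[1,n].
\]
Sort their contents from left to right, using Theorem~\ref{thm:block} with parameter $\eta/(4k)$.

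The current permutation $\rho$ always satisfies $\rho\preceq\pi$. The hypothesis says that $h_s(\min\{s+\Delta,n\})=s$ for every $s$, so it is inherited by $\rho$. Suppose that all objects $\le t$ are in place before $J_t$ is sorted. The objects in $(t,t+k\Delta]$ then lie in $J_t$ and are its smallest objects, so they are put in place. By induction, the procedure sorts $\pi$.

By Lemma~\ref{lem:basic}(1) and (4), the comparators of $u$ inside $J_t$ sort its current contents. A block has at most $2k\Delta$ positions. By Lemma~\ref{lem:cap} and Theorem~\ref{thm:block}, we pay for it at most
\[
\sum_{e\text{ inside }J_t}w_e\Bigl[(1+2\theta)\min\{x_e(u),4\Delta/\theta^2\}+\frac{\eta\Delta}2\Bigr].
\]
Each edge is inside at most two blocks, and is inside two for at most one value of $r$. Try all $r$ and keep the cheapest result. Averaging over $r$ and using $(1+\theta)(1+2\theta)\le1+4\theta$ gives the bound.
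\end{IEEEproof}

\section{Optimizing Permutations with Multiple Scales}

The bounds so far allow the same error on every edge. This is too coarse when the expensive edges have small congestion, as the top positions of a ranking do.

\begin{defn}\label{def:env}
Let $\Lambda\ge1$ be an integer. An \emph{envelope of stretch $\Lambda$} for $\pi$ is a sequence of integers $b_0,\dots,b_n$ with the following properties.
\begin{enumerate}
\item $b_0=b_n=0$, $|b_e-b_{e-1}|\le1$, and $b_e\ge c_e(\pi)$.
\item For every $i$ with $\pi(i)<i$ and every integer $C\ge1$, at most $\Lambda C$ of the edges between positions $\pi(i)$ and $i$ have $b_e\le C$.
\end{enumerate}
We also allow condition 2 to hold instead for all $i$ with $\pi(i)>i$. The permutation \emph{has stretch $\Lambda$} if its own congestion sequence is an envelope of stretch $\Lambda$.
\end{defn}

\begin{thm}\label{thm:main}
Given non-negative costs $w_e$, a permutation $\pi$, an envelope $b$ of stretch $\Lambda$, and $0<\varepsilon\le1$, one can find a sorting of $\pi$ of cost at most
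\[
M(\pi)+\varepsilon\sum_ew_eb_e
\]
in deterministic time $n^{2^{O(\Lambda/\varepsilon^3)}}$.
\end{thm}

\begin{IEEEproof}
By reflection, we may assume that condition 2 holds for $\pi(i)<i$. Let $u^*$ be an optimal network for $\pi$, and put
\begin{gather*}
B=\sum_ew_eb_e,\qquad\theta=1/\lceil10/\varepsilon\rceil,\\
K=75\Lambda/\theta^2,\qquad L=2K/\theta.
\end{gather*}
Fix $r\in\{0,\dots,L-1\}$. The algorithm runs one \emph{phase} for each of $C=2^r,2^{r+L},2^{r+2L},\dots$, and stops after the first phase with $C\ge n$.

Write $C'=C/2^L$. The phase for $C$ receives a permutation $\rho\preceq\pi$ with $c_e(\rho)=0$ whenever $b_e\le C'$. For the first phase this holds with $\rho=\pi$, since $C'<1$. The phase will return a permutation $\rho'\preceq\rho$ with $c_e(\rho')=0$ whenever $b_e\le C$. Thus the last phase returns the identity.

\emph{Preparing the cells.} Call $e\in\{0,\dots,n\}$ \emph{low} if $b_e\le C$. Consecutive low indices $a<a'$ bound a \emph{cell} $(a,a']$ of positions. The \emph{color} of an object is the cell in which it belongs, and colors are ordered from left to right. Let $H=\sum_{b_e>C}w_e$.

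In every cell, perform $C$ leftward and then $C$ rightward passes of bubble sort. This costs at most $2CH$. It puts the $C$ smallest objects of the cell first and the $C$ largest last.

Call position $i$ \emph{deep} if $b_i>2C$. A deep position in $(a,a']$ satisfies $a+C<i<a'-C$. In any permutation $\preceq\pi$, the cell holds at most $c_a(\pi)\le C$ objects of a smaller color and at most $c_{a'}(\pi)\le C$ objects of a larger color. Hence:
\begin{itemize}
\item[($*$)] After the bubble passes, and also whenever the cells of a permutation $\preceq\pi$ are sorted, every deep position holds an object with the color of its own cell.
\end{itemize}

\emph{Contracting the path.} Delete the deep positions and their objects. Both ends of every low edge remain. Give a low edge its cost $w_e$ if $b_e>C'$, and cost zero otherwise. Any other two consecutive remaining positions $i<i'$ lie in one cell. Join them by an edge of cost $2(w_i+\dots+w_{i'-1})$. This pays for exchanging them in the original path while restoring the positions between them. These new edges have total cost at most $2H$.

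Rank the remaining objects by color, breaking ties by position. This defines a permutation $\tau$ of the contracted path. By ($*$), sorting $\tau$ brings every object into its own cell.

A comparator that acts during a sorting of $\tau$ exchanges objects of different colors, which are also out of order in the original path. So the current permutation only decreases under $\preceq$. In particular, no comparator acts at an edge with $b_e\le C'$. It follows that any network sorting $\tau$ completes the phase at no more than its contracted cost. We need two properties of $\tau$.

\emph{(a) No object of $\tau$ lies more than $\Delta=(2\Lambda+1)C$ positions to the right of its destination.}

Consider an object of color $(a,a']$. Its leftward displacement in $\tau$ is at most the number of remaining objects of larger color that precede it. At most $C$ of these are at positions $\le a'$.

Let $z$ be the last position at which $\pi$ has an object $\le a'$. The equality $h_{a'}(z)=a'$ persists under $\preceq$, so our object is at a position $\le z$. If $z>a'$, the edges $a',\dots,z-1$ lie between positions $\pi(z)$ and $z$. At most $2\Lambda C$ of them have $b_e\le2C$, and $a'$ is one of these. Hence at most $2\Lambda C$ positions in $(a',z]$ remain. This proves (a).

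\emph{(b) Some network sorts $\tau$ and uses each low edge $e$ at most $x_e(u^*)$ times.}

Insert into $u^*$ a complete sorting of every cell, at the start and after each comparator at a low edge. By Lemma~\ref{lem:basic}(1), the new network sorts the permutation obtained after the bubble passes. The original comparators inside cells no longer act, and we remove them.

Now run the same low comparators on the contracted path, with complete sortings of the contracted cells at the same moments. We claim that the two runs always show the same colors on the remaining positions. A low comparator has the same effect on colors in both runs. By ($*$), the deep positions of a cell hold that cell's color both before and after it is sorted. So sorting the cells also has the same effect in both runs. The contracted run therefore ends with every object in its own cell and every cell sorted. This proves (b).

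\emph{The cost of a phase.} Sort $\tau$ by Theorem~\ref{thm:band}, with $\eta=\theta2^{-L}/(2\Lambda+1)$, so that $\eta\Delta=\theta C'$. Apply its bound to the network in (b). On the low edges use the first term of the minimum, and on the other edges use the second. Including the bubble passes, the phase costs at most
\begin{multline*}
\sum_{C'<b_e\le C}w_e\bigl[(1+4\theta)x_e(u^*)+\theta C'\bigr]\\
+\Bigl[2C+\frac{8(1+4\theta)\Delta}{\theta^2}+2\theta C'\Bigr]H.
\end{multline*}
In the sum, $\theta C'\le\theta b_e$. Since $\Delta\le3\Lambda C$, the coefficient of $H$ is at most $KC$.

\emph{The total cost.} Each edge appears in the first sum for at most one phase. All phases together therefore cost at most
\[
(1+4\theta)M(\pi)+\theta B+K\sum_C\ \sum_{b_e>C}Cw_e.
\]
As $r$ varies, each power of two occurs as a value of $C$ at most once. The powers of two below $b_e$ sum to at most $2b_e$. So for some $r$ the last term is at most $2KB/L=\theta B$. We try all $r$ and keep the cheapest result. By \eqref{eq:two}, $M(\pi)\le2B$, and the cost is at most $M(\pi)+10\theta B\le M(\pi)+\varepsilon B$.

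Finally, $1/\eta=2^{O(\Lambda/\varepsilon^3)}$, which gives the running time.
\end{IEEEproof}

\begin{cor}\label{cor:all}
Fix $\varepsilon>0$. For arbitrary non-negative costs, the following can be found in polynomial time.
\begin{enumerate}
\item For every $\pi$, a sorting of cost at most
\[
M(\pi)+\varepsilon\sum_ew_e\min\{e,n-e,\Delta\},
\]
where $\Delta=\min\{\max_i(i-\pi(i)),\max_i(\pi(i)-i)\}$. The error is at most $\varepsilon$ times the diameter.
\item For every fixed $\Lambda$ and every $\pi$ of stretch $\Lambda$, a sorting of cost at most $(1+\varepsilon)M(\pi)$.
\item A network that sorts all inputs and costs at most $1+\varepsilon$ times the diameter, which is the least cost of any such network.
\item A sorting of cost at most $(1+\varepsilon)M(\pi)$ for all $\pi$ outside a fraction $o(1)$ of $\mathbb S_n$. The exceptional set does not depend on the costs or on $\varepsilon$.
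\end{enumerate}
\end{cor}

\begin{IEEEproof}
1) Put $b_e=\min\{e,n-e,\Delta\}$, which satisfies condition 1 of Definition~\ref{def:env}. If $C<\Delta$, at most $2C$ edges have $b_e\le C$. If $C\ge\Delta$, then in the direction that attains $\Delta$ every object is at most $C$ edges from its destination. So $b$ is an envelope of stretch two.

The reversal $\omega=n\cdots21$ has the smallest heights of all permutations. By Lemma~\ref{lem:basic}, $M(\omega)$ is the diameter. Also, $c_e(\omega)=\min\{e,n-e\}$, so \eqref{eq:two} gives $\sum_ew_eb_e\le M(\omega)$.

2) Take $b_e=c_e(\pi)$ and use \eqref{eq:two}.

3) Apply part 1 to $\omega$ and read the result as a network. By Lemma~\ref{lem:basic}(1), a network sorts all inputs if and only if it sorts $\omega$.

4) Let $\pi$ be uniformly random and let $1\le e\le n/2$. If $c_e<e/10$, then some $\lceil0.9e\rceil$ of the first $e$ positions all hold objects $\le e$. This has probability at most
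\[
\binom e{\lceil0.9e\rceil}\Bigl(\frac en\Bigr)^{0.9e}\le2^{e/2}\Bigl(\frac en\Bigr)^{0.9e}\le\Bigl(\frac en\Bigr)^{0.4e}.
\]
The last expression is at most $2^{-0.4e}$ and tends to zero for each fixed $e$, so its sum over $e$ is $o(1)$. The case $e>n/2$ is symmetric. Hence, with probability $1-o(1)$, every edge has $c_e\ge\min\{e,n-e\}/10$. For such $\pi$, apply part 1 with $\varepsilon/10$ and use \eqref{eq:two}.
\end{IEEEproof}

\begin{example}
Let $\pi$ exchange the first $t=\lfloor\sqrt n\rfloor$ objects with the last $t$ objects and fix the others. Its congestion is at most $t$, while objects travel $n-t$ positions in both directions. Its stretch is of order $\sqrt n$. For permutations of this kind, Theorem~\ref{thm:main} gives the additive guarantee of Corollary~\ref{cor:all}(1), but not the ratio $1+\varepsilon$.
\end{example}

\section{Conclusions}

For arbitrary non-negative costs, the normalized weighted Kendall distance can be computed to any fixed accuracy in polynomial time, together with a sorting that attains this accuracy. The same algorithm is a polynomial-time approximation scheme for the diameter, for almost all permutations, and for permutations of bounded stretch. In these cases it replaces the factor of two from \cite{FM} by $1+\varepsilon$.

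We leave open whether such a scheme exists for all permutations. Our rounding needs a margin in the slopes of the height functions, and this margin causes an error proportional to the length of a block. When a few objects cross a long block in both directions, that error exceeds the congestion.

\end{document}
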